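\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\equivH}{equivH}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Segre Products and Shift Invariant Algebras]{Segre Products, Linear Recurrences and Shift Invariant Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

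\begin{abstract}
Maraj and Nagel proved that Segre products preserve regularity of languages, and deduced that the Segre product of two filtrations represented by regular languages has a rational equivariant Hilbert series. We give short, self-contained proofs. Regularity follows from three identities. Rationality does not depend on it: it follows from the fact that a product of linearly recurrent sequences is linearly recurrent, and it holds whenever both factors have rational series. We also replace the case analysis in their description of a shift invariant toric ideal that does not stabilize by a single induction on sign patterns.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{NR}, Nagel and R\"omer attached an equivariant Hilbert series to the symmetric filtrations of ideals studied by Hillar and Sullivant \cite{HS}, and they proved that it is rational. Another proof, based on regular languages, was given in \cite{KLS} (see also \cite{SS}). These results do not apply to Segre products in which both factors grow. Maraj and Nagel treated Segre products of polynomial rings in \cite{MN1}. In \cite{MN2} they defined a Segre product of languages and proved their main result: this product preserves regularity, and the Segre product of filtrations represented by regular languages has a rational equivariant Hilbert series \cite[Theorems 3.3 and 3.7]{MN2}.

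The purpose of this note is to simplify the proof. The main point is to expand an equivariant Hilbert series in the degree variable $t$ and to regard the other variables as scalars. A Segre product then becomes a coefficientwise product of power series in \emph{one} variable, and a few lines of linear algebra give rationality (see Theorem~\ref{thm:main}). No language for the product has to be constructed, shown to be regular, or enumerated. The conclusion is also stronger, as the factors need not be monomial or represented by languages. The linear algebra is classical (see \cite[Proposition 4.2.5]{St}, \cite[Chapter 1]{BR}), and we include it in full. The closest earlier use of coefficientwise products for this problem that we know is the explicit computation for polynomial rings in \cite[Section 5]{MN1}.

The regularity statement already has a short proof in \cite{MN2}, based on an idea of Kuske. It invokes closure of regular languages under inverse homomorphisms and intersections. We need neither, since three identities exhibit a product automaton directly (see Theorem~\ref{thm:regular}).

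The longest argument in \cite{MN2} determines the minimal generators of the presentation ideal of $\K[x_ix_{i+1},x_ix_{i+2}\mid i\in\N]$, and shows that there are infinitely many up to shift. This is the toric ideal of a graph. Minimal generators of such ideals are characterized in \cite{RTT}, building on \cite{OH}, but we do not use these results. In suitable coordinates the generators become words in two signs, and one induction replaces the case analysis (see Theorem~\ref{thm:generators}).

The note is arranged as follows. Section~\ref{sec:basic} fixes terminology, and Section~\ref{sec:segre} contains the proof of the main result. The remaining two sections are not needed for it. Section~\ref{sec:toric} treats the toric ideal. In Section~\ref{sec:hilb} we prove rationality for all the shift invariant examples of \cite[Sections 5--7]{MN2} at once, and we point out an error in a closed formula given there.

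\section{Basic Concepts}\label{sec:basic}

We write $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $[n]=\{1,\ldots,n\}$. Let $\sA=(A_m)_{m\ge m_0}$ be a family of noetherian standard graded algebras over a field $\K$. The filtrations of \cite{MN2} are such families, with the monomial generators placed in degree one. The \emph{equivariant Hilbert series} of $\sA$ is
\[
\equivH_\sA(s,t)=\sum_{m\ge m_0}\sum_{d\ge0}\dim_\K[A_m]_d\,s^mt^d .
\]
For a doubly indexed family one uses $s_1^ms_2^n$ in place of $s^m$.

Suppose a series with no negative powers of $t$ is a quotient $P/Q$ of polynomials in $s,t$. After cancelling powers of $t$ we have $Q(s,0)\ne0$. Hence
\begin{equation}\label{eq:coeff}
\text{the coefficient of each $t^d$ is a rational function of $s$.}
\end{equation}

A \emph{language} $L$ is a set of words in a finite alphabet. Its \emph{quotient} by a letter $\sigma$ is $\sigma^{-1}L=\{w\mid \sigma w\in L\}$. The language $L$ is \emph{regular} if it belongs to a finite set of languages that is closed under quotients. This is the definition by deterministic finite automata in other words (see \cite{Br}). The members of the set are the states, $\sigma$ leads from $N$ to $\sigma^{-1}N$, and the members containing the empty word accept. Conversely, given an automaton, take the languages accepted from its various states.

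Let the alphabet be a disjoint union $T\cup X$. Denote by $L_m^d$ the set of words in $L$ with $m$ letters from $T$ and $d$ letters from $X$. We say that $L$ \emph{represents} $\sA$ if $\#L_m^d=\dim_\K[A_m]_d$ for all $m\gg0$ and all $d$. For monomial algebras this is \cite[Definition 3.6]{MN2}, because the monomials form a basis. For doubly indexed families the definition is the same, with two sets $T_1,T_2$ and $m,n\gg0$.

We recall the standard link between these notions.

\begin{lm}\label{lem:standard}
If a regular language $L$ represents $\sA$, then $\equivH_\sA$ is rational.
\end{lm}

\begin{proof}
Put $P_N=\sum_{m,d}\#N_m^d\,s^mt^d$. Sorting words by their first letter gives
\[
P_N=P_N(0,0)+s\sum_{\tau\in T}P_{\tau^{-1}N}+t\sum_{\alpha\in X}P_{\alpha^{-1}N}.
\]
Let $N$ range over a finite set that contains $L$ and is closed under quotients. We obtain a linear system whose matrix is the identity at $s=t=0$, so $P_L$ is rational. It differs from $\equivH_\sA$ only in the coefficients of finitely many powers of $s$. These coefficients are rational in $t$: for $\equivH_\sA$ by Hilbert's theorem, and for $P_L$ by \eqref{eq:coeff} with $s$ and $t$ interchanged.
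\end{proof}

\section{Segre Products}\label{sec:segre}

We begin with languages. Let $T_1,X_1,T_2,X_2$ be disjoint finite sets, and let $L$ and $M$ be languages on $T_1\cup X_1$ and $T_2\cup X_2$.

\begin{defn}[{\cite[Definition 3.1]{MN2}}]
The \emph{Segre product} $L\boxtimes M$ is the language on $T_1\cup T_2\cup(X_1\times X_2)$ that consists of the words
\[
u\boxtimes v=u_0v_0\,(\alpha_1,\beta_1)\,u_1v_1\cdots(\alpha_d,\beta_d)\,u_dv_d,
\]
where $u=u_0\alpha_1u_1\cdots\alpha_du_d\in L$ and $v=v_0\beta_1v_1\cdots\beta_dv_d\in M$ with $d\ge0$, $u_i\in T_1^*$, $v_i\in T_2^*$, $\alpha_i\in X_1$ and $\beta_i\in X_2$.
\end{defn}

\begin{thm}\label{thm:regular}
If $L$ and $M$ are regular, then so is $L\boxtimes M$.
\end{thm}

\begin{proof}
Let $L^\circ$ be the set of words in $L$ that do not begin with a letter of $T_1$. A word $u\boxtimes v$ can begin with a letter of $T_2$ only if $u_0$ is empty. So for any $L$ and $M$, deleting the first letter gives
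\begin{align*}
\sigma^{-1}(L\boxtimes M)&=(\sigma^{-1}L)\boxtimes M &&(\sigma\in T_1),\\
\tau^{-1}(L\boxtimes M)&=L^\circ\boxtimes(\tau^{-1}M) &&(\tau\in T_2),\\
(\alpha,\beta)^{-1}(L\boxtimes M)&=(\alpha^{-1}L)\boxtimes(\beta^{-1}M) &&(\alpha\in X_1,\ \beta\in X_2).
\end{align*}
Choose finite sets $\cL\ni L$ and $\cM\ni M$ that are closed under quotients. A quotient of $N^\circ$ is empty or a quotient of $N$. Thus we may adjoin to $\cL$ the empty language and all $N^\circ$ with $N\in\cL$, which makes $\cL$ closed under $\circ$ as well. Now the finite set $\{N\boxtimes N'\mid N\in\cL,\ N'\in\cM\}$ is closed under quotients.
\end{proof}

For power series, the role of the quotient is played by $\partial\sum f_dt^d=\sum f_{d+1}t^d$. The \emph{Hadamard product} of $f=\sum f_dt^d$ and $g=\sum g_dt^d$ is $f*g=\sum f_dg_dt^d$. Here there is just one identity, $\partial(f*g)=\partial f*\partial g$, and it proves the following classical fact.

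\begin{lm}\label{lem:hadamard}
Let $F$ be a field. If $f,g\in F[[t]]$ are rational, then so is $f*g$.
\end{lm}

\begin{proof}
Write $f=P/Q$ with $Q(0)\neq0$. The series $P'/Q$ with $\deg P'\le\max\{\deg P,\deg Q\}$ form a finite-dimensional space $V\ni f$. It is stable under $\partial$ because $\partial v=(v-v(0))/t$. Choose $W\ni g$ in the same way. Put $h=f*g$. All $\partial^kh=\partial^kf*\partial^kg$ lie in the span of $V*W$, which has finite dimension. So there is a nontrivial relation $\sum_{k=0}^r\lambda_k\partial^kh=0$. Multiply it by $t^r$. Since $h-t^k\partial^kh$ is a polynomial, so is $\big(\sum_k\lambda_kt^{r-k}\big)h$.
\end{proof}

The Segre product of graded algebras is $A\boxtimes B=\bigoplus_d[A]_d\otimes_\K[B]_d$. For monomial algebras it is the algebra generated by the products of a generator of $A$ and a generator of $B$, as in \cite{MN2}. For families $\sA=(A_m)_{m\ge m_0}$ and $\sB=(B_n)_{n\ge n_0}$, put $\sA\boxtimes\sB=(A_m\boxtimes B_n)_{m,n}$. Together with Theorem~\ref{thm:regular}, the next statement contains the main result of \cite{MN2}.

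\begin{thm}\label{thm:main}
Let $\sA$ and $\sB$ be families of noetherian standard graded algebras.
\begin{itemize}
\item[(a)] If $L$ represents $\sA$ and $M$ represents $\sB$, then $L\boxtimes M$ represents $\sA\boxtimes\sB$.
\item[(b)] If $\equivH_\sA$ and $\equivH_\sB$ are rational, then so is $\equivH_{\sA\boxtimes\sB}$. In particular, this is true if $\sA$ and $\sB$ are represented by regular languages.
\end{itemize}
\end{thm}

\begin{proof}
(a) One can read off $u$ and $v$ from $u\boxtimes v$. Hence $\#(L\boxtimes M)_{m,n}^d=\#L_m^d\cdot\#M_n^d$, which equals $\dim_\K[A_m\boxtimes B_n]_d$ if $m,n\gg0$.

(b) The coefficient of $t^d$ in $\equivH_{\sA\boxtimes\sB}$ factors as
\[
\sum_{m,n}\dim_\K[A_m]_d\dim_\K[B_n]_d\,s_1^ms_2^n=\Big(\sum_m\dim_\K[A_m]_d\,s_1^m\Big)\Big(\sum_n\dim_\K[B_n]_d\,s_2^n\Big).
\]
In other words,
\[
\equivH_{\sA\boxtimes\sB}(s_1,s_2,t)=\equivH_\sA(s_1,t)*\equivH_\sB(s_2,t).
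\]
By \eqref{eq:coeff}, both factors are rational power series in $t$ over the field $F=\Q(s_1,s_2)$. Apply Lemma~\ref{lem:hadamard}. The last assertion follows from Lemma~\ref{lem:standard}.
\end{proof}

\begin{ex}
For $A_m=\K[x_1,\ldots,x_m]$, $m\ge1$, the coefficient of $t^d$ in $\equivH_\sA$ is $s/(1-s)^{d+1}$. Summing a geometric series recovers a formula of \cite{MN1}:
\[
\equivH_{\sA\boxtimes\sA}=\frac{s_1s_2}{(1-s_1)(1-s_2)-t}.
\]
\end{ex}

\begin{rem}
(i) A representing language says nothing about small indices, and infinitely many pairs $(m,n)$ have a small entry. These pairs need no separate treatment above, because Lemma~\ref{lem:standard} corrects each factor before the product is taken.

(ii) The proof of (b) works for any number of factors, with $F=\Q(s_1,\ldots,s_r)$. For tensor products the Hadamard product is replaced by the ordinary one: $\equivH_{\sA\otimes\sB}=\equivH_\sA(s_1,t)\cdot\equivH_\sB(s_2,t)$. This gives \cite[Proposition 4.2(b)]{MN2}.
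\end{rem}

\section{A Toric Ideal That Does Not Stabilize}\label{sec:toric}

Let $I$ be the kernel of
\[
\varphi\colon\K[a_i,b_i\mid i\in\N]\to\K[x_i\mid i\in\N],\qquad a_i\mapsto x_ix_{i+1},\quad b_i\mapsto x_ix_{i+2}.
\]
It is spanned by the differences of monomials with equal image, and it is invariant under shifting indices. We view $a_i$ and $b_i$ as the edges $\{i,i+1\}$ and $\{i,i+2\}$ of a graph on $\N$. In \cite{MN2} they are called $x_{i,i+1}$ and $x_{i,i+2}$.

Our coordinates come from the Laurent monomials $z_i=a_ia_{i+2}/(b_ib_{i+1})$, which have image $1$. For an integer sequence $c=(c_i)_{i\in\Z}$ with finite support in $\N$, put
\begin{equation}\label{eq:zc}
z^c=\prod_{i\ge1}z_i^{c_i}=\prod_{i\ge1}a_i^{\,c_i+c_{i-2}}\;b_i^{\,-c_i-c_{i-1}}.
\end{equation}
Note that $z^c$ determines $c$. Write $z^c=U_c/V_c$ in lowest terms, and set $f_c=U_c-V_c\in I$.

\begin{lm}\label{lem:lattice}
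If monomials $U,V$ have the same image, then $U/V=z^c$ for some $c$.
\end{lm}

\begin{proof}
Using $z_i$ to eliminate $b_{i+1}$, write $U/V=z^cW$ with a Laurent monomial $W$ in $b_1,a_1,a_2,\ldots$. The images $x_1x_3,x_1x_2,x_2x_3,x_3x_4,\ldots$ of these variables are multiplicatively independent, so $W=1$.
\end{proof}

\begin{defn}
A \emph{run} of $c$ is a maximal block of equal consecutive nonzero entries. We call $c$ \emph{admissible} if its support is a nonempty interval, its nonzero entries are $\pm1$, and
\begin{itemize}
\item every run has length $1$ or $2$, and the first and last runs have length $1$;
\item no two runs of length $1$ are adjacent.
\end{itemize}
Set $\G=\{f_c\mid c\text{ admissible},\ c_1=1\}$.
\end{defn}

Let us make $\G$ explicit. The sequences $(1)$ and $(1,-1,-1,1)$ give
\[
a_1a_3-b_1b_2\qquad\text{and}\qquad a_1b_3^2a_6-b_1a_2a_5b_5 .
\]
All others arise from the second one by repeatedly appending $(\varepsilon,-\varepsilon)$ or $(-\varepsilon,-\varepsilon,\varepsilon)$, where $\varepsilon=c_{j-1}$ is the current last nonzero entry. With $\Delta_j=a_jb_j/a_{j+1}$ one has
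\[
z^{(1,-1,-1,1)}=\frac{a_1b_3^2}{b_1a_2}\,\Delta_5^{-1},\qquad
\Delta_j^{-1}\frac{z_j}{z_{j+1}}=b_j^{-2}\Delta_{j+2},\qquad
\Delta_j^{-1}\frac{z_{j+2}}{z_jz_{j+1}}=a_j^{-2}b_{j+1}^2\Delta_{j+3}^{-1}.
\]
So $z^c$ ends in the factor $\Delta_j^{-\varepsilon}$, and the two operations replace this factor by the $\varepsilon$-th power of the second or third right-hand side. This is precisely the recursion in \cite[Definition 6.3]{MN2}, so $\G$ is the set defined there. The operations raise the degree by $1$ and $2$, respectively.

The recursion also shows that, apart from the quadric, the variables of $f_c\in\G$ form two triangles $\{1,2,3\}$ and $\{j,j+1,j+2\}$ joined by an increasing path from $3$ to $j$. The path begins and ends with a $b$-edge and has no two consecutive $a$-edges. Hence these variables are the edges of an \emph{induced} subgraph.

We can now prove \cite[Theorem 6.8]{MN2}. The auxiliary directed graph below is modeled on the implication graphs used for $2$-satisfiability \cite{APT}.

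\begin{thm}\label{thm:generators}
The shifts of the elements of $\G$ form a minimal generating set of $I$. In particular, $I$ is not finitely generated up to shift.
\end{thm}

\begin{proof}
Up to sign, these shifts are the binomials $f_e$ with $e$ admissible. Let $J$ be the ideal they generate. Given monomials with $U/V=z^c$, we show $U-V\in J$ by induction on $\sum|c_i|$. By Lemma~\ref{lem:lattice}, this gives $I=J$.

Assume $c\ne0$. Each exponent in \eqref{eq:zc} is a sum of two terms. Whenever they have opposite signs, draw an arrow from the index of the negative term to the index of the positive one. Thus two indices are joined by at most one arrow, and only if their distance is at most $2$ and their entries in $c$ have opposite signs. Let $S$ be a minimal nonempty subset of the support of $c$ that no arrow leaves. Put $e_i=\sgn c_i$ for $i\in S$, and $e_i=0$ otherwise.

\emph{The monomial $V_e$ divides $V_c$.} Let $p+q$ and $p'+q'$ be the exponents of a variable in $z^c$ and $z^e$, written as in \eqref{eq:zc}. Suppose $p'+q'<0$, say $p'=-1$ and $q'\le0$. If $q$ were positive, an arrow would force $q'=1$. So $q\le0$, and therefore $p+q\le p'+q'$.

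\emph{The sequence $e$ is admissible.} Let $\min S\le k<\max S$. By minimality, arrows within $S$ cross the gap between $k$ and $k+1$ in both directions. Hence at least two of the products
\[
e_{k-1}e_{k+1},\qquad e_ke_{k+1},\qquad e_ke_{k+2}
\]
equal $-1$. In particular $e_k,e_{k+1}\neq0$, so $S$ is an interval. If $e_k=e_{k+1}$, then $e_{k-1}=e_{k+2}=-e_k$, so this run has length $2$ and is neither first nor last. If $e_k=-e_{k+1}$, then $e_{k-1}=e_k$ or $e_{k+2}=e_{k+1}$, so the two runs meeting here do not both have length $1$.

Since $V_c$ divides $V$, it follows that $V'=Vz^e$ is a monomial and that $V'-V=(V/V_e)f_e\in J$. As $U/V'=z^{c-e}$, induction gives $U-V'\in J$. Thus $U-V\in J$.

For minimality, we claim that if $f_c\in\G$, then only $U_c$ and $V_c$ have image $\varphi(U_c)$. This is clear for the quadric, whose image is $x_1x_2x_3x_4$. In the other cases, a monomial with this image uses only edges of the induced subgraph described above. Since $x_1$ has exponent $1$, the monomial is $a_1W$ or $b_1W$, where $W$ avoids the vertex $1$. The edges available to $W$ form a path attached to a triangle, so their images are multiplicatively independent. Hence $W$ is determined in either case. This proves the claim, which then holds for all shifts as well.

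If $f_c$ were in the ideal of the other generators, a term of one of them, say $f_e$, would divide $U_c$. Exchanging it for the other term of $f_e$ would give a different monomial with the same image, which must be $V_c$. Then $e=\pm c$, a contradiction. Finally, the degrees in $\G$ are unbounded, which gives the last assertion.
\end{proof}

\section{Hilbert Series of Shift Invariant Edge Rings}\label{sec:hilb}

Fix a finite nonempty set $D\subset\N_0$, and consider the filtration $\sA_D=(A_n)_{n\in\N}$ with
\[
A_n=\K[x_ix_{i+k}\mid i\in[n],\ k\in D].
\]
View $(i,k)\in[n]\times D$ as an edge from $i$ to $i+k$, which is a loop if $k=0$. Call $w\in\Z^{[n]\times D}$ \emph{balanced} if $\prod(x_ix_{i+k})^{w_{i,k}}=1$. The following fact is well known (see \cite{OH} and \cite[Section 3]{RTT}).

\begin{lm}\label{lem:walks}
A balanced vector $w$ is a sum of balanced vectors with entries in $[-2,2]$, each nonzero entry having the sign of the corresponding entry of $w$.
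\end{lm}

\begin{proof}
Take $|w_{i,k}|$ copies of each edge, colored by the sign of $w_{i,k}$. At every vertex, pair the positive edge ends with the negative ones. This splits the copies into closed walks with alternating colors. If a walk leaves some vertex twice in the same color, cut it there into two such walks. In the end each walk uses each edge at most twice, and its signed edge count is a summand as required.
\end{proof}

As in \cite{KLS,SS}, we now encode standard monomials by words.

\begin{thm}\label{thm:edge}
The filtration $\sA_D$ is represented by a regular language. Hence its equivariant Hilbert series is rational.
\end{thm}

\begin{proof}
Order $[n]\times D$ lexicographically. Each monomial of $A_n$ equals $\prod(x_ix_{i+k})^{u_{i,k}}$ for a unique lexicographically least $u\in\N_0^{[n]\times D}$. A vector $u$ fails to be least exactly if there is a balanced $w$ with $w\le u$ entrywise whose first nonzero entry is positive. By Lemma~\ref{lem:walks}, we may require $|w_{i,k}|\le2$: replace $w$ by a summand that is nonzero in that first position.

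Encode $u$ by the word $\prod_{i=1}^n\big(\prod_{k\in D}\alpha_k^{u_{i,k}}\big)\tau$, with indices in increasing order. These words form a regular language. A nondeterministic finite automaton reading such a word can guess $w$ entry by entry, check $w_{i,k}\le u_{i,k}$, and check the sign of the first nonzero guess. To test that $w$ is balanced, while reading the $i$-th block it stores the exponents of $x_i,\ldots,x_{i+\max D}$ accumulated so far. They are at most $4\cdot\#D$ in absolute value. At the $i$-th letter $\tau$ it checks that the exponent of $x_i$ is zero and forgets it. At the end it checks that all stored exponents are zero.

Nondeterministic finite automata accept regular languages, and differences of regular languages are regular \cite{HU}. So the words of the least vectors form a regular language. It represents $\sA_D$ with $T=\{\tau\}$, and Lemma~\ref{lem:standard} applies.
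\end{proof}

Taking $D=\{0,\ldots,c\}$ and using Theorem~\ref{thm:main} gives \cite[Theorems 5.3 and 5.5]{MN2}. For $D=\{1,2\}$ we obtain the phenomenon announced in the abstract of \cite{MN2}.

\begin{cor}
The ideal $I$ of Section~\ref{sec:toric} is not finitely generated up to shift, but the ideals $I_n=I\cap\K[a_i,b_i\mid i\in[n]]$ have a rational equivariant Hilbert series.
\end{cor}

\begin{proof}
The series is $\sum_{n\ge1}s^n(1-t)^{-2n}-\equivH_{\sA_{\{1,2\}}}(s,t)$. Apply Theorems~\ref{thm:generators} and~\ref{thm:edge}.
\end{proof}

\begin{rem}
The closed form for $\equivH_{\sA_{\{1,2\}}}$ in \cite[Theorem 7.5]{MN2} is not correct. Its coefficient of $s^2$ is $(1-t^2+t^3)/(1-t)^4$, whereas $A_2=\K[x_1x_2,x_1x_3,x_2x_3,x_2x_4]$ is a polynomial ring in four variables. Also, the normal form in \cite[Proposition 7.2]{MN2} is not unique, as both terms of $a_1b_3^2a_6-b_1a_2a_5b_5$ satisfy its conditions. Theorem~\ref{thm:edge} shows that the rationality assertion is unaffected. We have not computed the corrected closed form.
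\end{rem}

\noindent\textbf{Further Questions.} The proof of Theorem~\ref{thm:edge} uses that the generators are quadratic only through the uniform bound in Lemma~\ref{lem:walks}. It would be interesting to know which shift invariant algebras generated by monomials of higher degree have rational equivariant Hilbert series. By Theorem~\ref{thm:main}, each new instance yields rationality for its Segre products with all known ones.

\end{document}
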